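\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\un}{u^{(n+1)}}

\title{Totally positive Toeplitz matrices: asymptotics from one tableau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Rietsch, the Schoenberg parameters of an infinite totally positive Toeplitz matrix are limits of $n$-th roots of the parameters of finite totally positive Toeplitz matrices converging uniformly to it. We give a short proof. A Toeplitz minor is a sum over tableaux. Keeping one tableau bounds it from below, forgetting the column conditions bounds it from above, and the two bounds grow at the same exponential rate. We also examine the hypothesis of uniform convergence. For distinct Schoenberg parameters, convergence of each matrix entry is enough, both for this theorem and for the asymptotics of Schubert classes. For a repeated parameter, even uniform convergence of the entries is not enough, and uniformity has to be measured in standard coordinates.
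\end{abstract}

\maketitle

\section{Introduction}

Totally positive Toeplitz matrices have been parametrised twice. The infinite ones were described in the 1950s through the zeros and poles of a generating function. The finite ones were described half a century later through the quantum cohomology of flag varieties. We begin by recalling the theorems of Edrei and Hadamard, and then the theorem of Rietsch (2025) that connects the two parametrisations.

\subsection{The Edrei Theorem}
To a power series $f=\sum_{k\ge0}c_kx^k$ with $c_0=1$ we attach the infinite matrix $u=(c_{s-r})_{r,s\ge1}$, where $c_k=0$ for $k<0$. A series taken modulo $x^{n+1}$ gives a matrix of size $n+1$ in the same way. Such a matrix is \emph{totally nonnegative} if all its minors are nonnegative. It is \emph{totally positive} if all minors not forced to vanish by triangularity are positive.

\begin{theorem}[\cite{ASW,Edrei52}]\label{t:Edrei}
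The infinite matrix $u$ is totally nonnegative if and only if
\begin{equation}\label{e:f}
f(x)=e^{\gamma x}\prod_{l\ge1}\frac{1+\beta_lx}{1-\alpha_lx}
\end{equation}
with $\gamma\ge0$ and summable sequences $\alpha_1\ge\alpha_2\ge\dots\ge0$ and $\beta_1\ge\beta_2\ge\dots\ge0$.
\end{theorem}

The $\alpha_l$ and $\beta_l$ are the \emph{Schoenberg parameters} of $u$. We need this theorem only to name them, and for its easy direction in Section~\ref{s:example}. Throughout, $u$ is given by \eqref{e:f} \emph{with all $\alpha_l$ and $\beta_l$ nonzero}. We put $P_i=\alpha_1\cdots\alpha_i$ and $P_0=1$.

\subsection{The Hadamard Theorem}
The \emph{rectangular minors} of a finite or infinite Toeplitz matrix are
\[
D_{ij}=\det(c_{j+s-r})_{r,s=1}^{i},\qquad D_{0j}=D_{i0}=1.
\]
Thus $D_{ij}$ uses rows $1,\dots,i$ and columns $j+1,\dots,j+i$. In size $n+1$ we require $i+j\le n+1$. The \emph{standard coordinates} of a totally positive matrix are
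\begin{equation}\label{e:m}
m_{ij}=\frac{D_{ij}\,D_{i-1,j-1}}{D_{i,j-1}\,D_{i-1,j}}\quad(i,j\ge1),
\qquad\text{so that}\qquad D_{ij}=\prod_{k\le i,\ l\le j}m_{kl}.
\end{equation}

Hadamard \cite{Hadamard} showed how to find the poles of a meromorphic function from such determinants. For \eqref{e:f} his theorem says that $\limsup_j D_{ij}(u)^{1/j}=P_i$. In the course of a proof of Theorem~\ref{t:Edrei}, Edrei \cite[Assertion iii]{Edrei53} obtained the finer statement that $m_{ij}(u)$ tends to $\alpha_i$ as $j\to\infty$, and to $\beta_j$ as $i\to\infty$. Neither result is used below. Both follow from our bounds.

\subsection{The Rietsch Theorem}
For a totally positive Toeplitz matrix of size $n+1$, set
\[
\Delta_i=D_{i,n+1-i},\qquad d_i=\Delta_i/\Delta_{i-1},\qquad q_i=d_{i+1}/d_i .
\]
The numbers $q_1,\dots,q_n$ parametrise these matrices, and they are the quantum parameters of the flag variety $\mathcal Fl_{n+1}$ \cite{R03}. Let $(\un)_n$ be a sequence of such matrices, with $\un$ of size $n+1$. We say that it converges to $u$ \emph{uniformly in standard coordinates} if
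\[
\ep_n:=\max_{i+j\le n+1}\bigl|\log m_{ij}(\un)-\log m_{ij}(u)\bigr|\longrightarrow0 .
\]
We say that it converges \emph{entrywise} if $c_k(\un)\to c_k(u)$ for each fixed $k$. The first condition implies the second, since $c_k=m_{11}\cdots m_{1k}$.

\begin{theorem}[{Rietsch \cite[Theorem 2.7]{R25}}]\label{t:main}
If $\un$ converges to $u$ uniformly in standard coordinates, then for all $i,j\ge1$,
\begin{equation}\label{e:main}
\lim_{n\to\infty}d_i(\un)^{1/n}=\alpha_i,\qquad
\lim_{n\to\infty}d_{n+2-j}(\un)^{1/n}=\beta_j^{-1}.
\end{equation}
\end{theorem}

The proof in \cite{R25} quotes Edrei's Assertion iii and then averages the logarithms of the $m_{ij}$. We know of no other proof; the sequel \cite{CHR} treats Grassmannians with different tools. Our proof, which is all of Section~\ref{s:proof}, bounds the minors directly. It has no induction on the poles and no limits of ratios, and it treats repeated parameters and the factor $e^{\gamma x}$ along with everything else.

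\begin{remark}
In \cite{R25}, uniform convergence is introduced by means of $\ep$-neighbourhoods in the space $\R^n$ of Toeplitz matrices. It is then used in the proof as the condition $\ep_n\to0$, so Theorem~\ref{t:main} is exactly the statement proved there. Measuring the neighbourhoods by the matrix entries gives a different statement. The next theorem, which appears to be new, shows that this second statement is true for distinct parameters and false in general.
\end{remark}

\begin{theorem}\label{t:entry}
\begin{enumerate}
\item Suppose that $\alpha_1>\alpha_2>\cdots$ and $\beta_1>\beta_2>\cdots$. If $\un$ converges to $u$ entrywise, then \eqref{e:main} holds.
\item There are a matrix $u$ with $\alpha_1=\alpha_2=\frac12$ and totally positive Toeplitz matrices $\un$ such that
\[
\sum_{k=1}^n\bigl|c_k(\un)-c_k(u)\bigr|\longrightarrow0
\qquad\text{but}\qquad d_1(\un)^{1/n}\longrightarrow0 .
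\]
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{s:entry}, where we also deduce the limit formulas of \cite{R25} for Schubert classes.

\section{Rectangular minors and asymptotics}\label{s:proof}

\subsection{Two identities}
Consider the ordered alphabet $1<\dots<p<1'<\dots<q'$. A \emph{tableau} is a filling of a Young diagram by these letters such that rows and columns weakly increase, no unprimed letter is repeated in a column, and no primed letter is repeated in a row. Its weight $\operatorname{wt}(T)$ has a factor $a_l$ for each entry $l$ and a factor $b_l$ for each entry $l'$. For the series $\prod_{l\le q}(1+b_lx)/\prod_{l\le p}(1-a_lx)$ we have
\begin{equation}\label{e:tab}
D_{ij}=\sum_T\operatorname{wt}(T),
\end{equation}
summed over the tableaux with $i$ rows of length $j$. This is the Jacobi--Trudi formula for supersymmetric Schur functions; see \cite{BR} and \cite[I.5, Example 23]{Mac}. It is the Cauchy--Binet expansion in which each factor $(1-a_lx)^{-1}$ adds a horizontal strip and each factor $1+b_lx$ adds a vertical strip.

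For a finite or infinite Toeplitz matrix $v$ with series $h(x)$, let $v^*$ be the matrix with series $1/h(-x)$. The dual Jacobi--Trudi formula \cite[I.3]{Mac} says that
\begin{equation}\label{e:dual}
D_{ij}(v^*)=D_{ji}(v).
\end{equation}
Hence $m_{ij}(v^*)=m_{ji}(v)$, and in size $n+1$ we have $d_j(v^*)=d_{n+2-j}(v)^{-1}$. Total positivity is preserved, because the minors of $v^*$ are complementary minors of $v$. Both kinds of convergence are preserved too, and $u^*$ is $u$ with the $\alpha_l$ and $\beta_l$ exchanged. So in \eqref{e:main} it is always enough to prove the first formula.

\subsection{Asymptotics of quantum parameters}
Let $f_k=f\cdot\prod_{l<k}(1-\alpha_lx)$ be the series \eqref{e:f} with its first $k-1$ poles removed. Write $[x^j]f_k$ for its $j$-th coefficient.

\begin{lemma}\label{l:bounds}
For all $i,j\ge1$,
\begin{equation}\label{e:bounds}
(\alpha_1\cdots\alpha_i)^j\ \le\ D_{ij}(u)\ \le\ \prod_{k=1}^i\,[x^j]f_k .
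\end{equation}
Consequently $\lim_{j\to\infty}D_{ij}(u)^{1/j}=P_i$.
\end{lemma}

\begin{proof}
The series $f$ is the coefficientwise limit of $(1+\gamma x/N)^N\prod_{l\le N}\frac{1+\beta_lx}{1-\alpha_lx}$. It therefore suffices to prove \eqref{e:bounds} for these finite products with $N\ge i$. For them \eqref{e:tab} applies with $a_l=\alpha_l$, and all weights are nonnegative.

The tableau whose $k$-th row is filled with the letter $k$, for every $k$, has weight $(\alpha_1\cdots\alpha_i)^j$. This gives the lower bound.

In any tableau, row $k$ avoids the letters $1,\dots,k-1$, because unprimed letters increase strictly down columns. The one-row tableaux of length $j$ that avoid these letters have total weight $[x^j]f_k$. Choosing the rows independently of one another gives the upper bound.

Finally, $f_k$ converges for $|x|<1/\alpha_k$, so $\limsup_j([x^j]f_k)^{1/j}\le\alpha_k$. Now take $j$-th roots in \eqref{e:bounds}.
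\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:m}, the minor $\Delta_i=D_{i,n+1-i}$ is a product of at most $in$ standard coordinates. Hence
\[
e^{-i\ep_n}\le\left(\frac{\Delta_i(\un)}{D_{i,n+1-i}(u)}\right)^{1/n}\le e^{i\ep_n},
\]
and Lemma~\ref{l:bounds} gives $\Delta_i(\un)^{1/n}\to P_i$. Therefore $d_i(\un)^{1/n}\to P_i/P_{i-1}=\alpha_i$. The second formula is the first one applied to $(\un)^*$ and $u^*$.
\end{proof}

\begin{remark}
The growth rate in Lemma~\ref{l:bounds} is classical, and so is the idea of removing poles to bound a determinant \cite{Hadamard}. Comparing a Schur polynomial in finitely many variables with its leading monomial is also a familiar device; see \cite[Proposition 3.1]{KT}, and \cite{Manas} for a growth estimate of this kind for banded Toeplitz matrices. Tableau formulas for the $D_{ij}$ are used in the tropical theory of \cite{Rtrop}. What we add is that the bounds \eqref{e:bounds}, which allow infinitely many parameters, are all that Theorem~\ref{t:main} requires.
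\end{remark}

\section{Convergence of matrix entries}\label{s:entry}

Nothing in this section is needed for Theorem~\ref{t:main}.

\subsection{Distinct parameters}
For a totally positive Toeplitz matrix, put
\[
r_{ij}=\frac{D_{ij}}{D_{i,j-1}},\qquad t_{ij}=\frac{D_{i-1,j}\,D_{i+1,j}}{D_{ij}^2}.
\]
In size $n+1$ these are defined for $i+j\le n+1$ and $i+j\le n$ respectively, and $r_{0j}=1$. The Desnanot--Jacobi identity for the determinant $D_{i+1,j}$ reads $D_{ij}^2=D_{i,j-1}D_{i,j+1}+D_{i-1,j}D_{i+1,j}$. Together with the definitions, it gives a form of Rutishauser's quotient-difference scheme \cite{Rut}:
\begin{equation}\label{e:qd}
r_{i,j+1}=r_{ij}\,(1-t_{ij}),\qquad
t_{i,j+1}=t_{ij}\,\frac{r_{i-1,j+1}\,r_{i+1,j+1}}{r_{i,j+1}^2}.
\end{equation}
In particular $0<t_{ij}<1$, and $r_{ij}$ is weakly decreasing in $j$.

The same applies to $u$, whose rectangular minors are positive by Lemma~\ref{l:bounds}. The monotone sequence $(r_{ij}(u))_j$ has the same limit as its geometric means $D_{ij}(u)^{1/j}$. So, as $j\to\infty$,
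\begin{equation}\label{e:ratios}
r_{ij}(u)\to P_i,\qquad t_{ij}(u)\to0,\qquad m_{ij}(u)=\frac{r_{ij}(u)}{r_{i-1,j}(u)}\to\alpha_i .
\end{equation}
The last limit is Edrei's. It shows that each row of $(m_{ij}(u))$ is bounded away from $0$. The proof of the first formula in Theorem~\ref{t:main} uses only finitely many rows at a time, so that theorem also holds with the logarithms omitted from the definition of $\ep_n$.

\begin{prop}\label{p:stable}
Suppose that $\un$ converges to $u$ entrywise and that $\alpha_i>\alpha_{i+1}$. For every $\eta>0$ there is a $J$ such that, for all large $n$,
\[
|r_{ij}(\un)-P_i|<\eta\qquad\text{whenever } J\le j\le n+1-i .
\]
\end{prop}

\begin{proof}
Since $P_{i-1}P_{i+1}/P_i^2=\alpha_{i+1}/\alpha_i<1$, we may shrink $\eta$ and choose $\kappa<1$ so that $\rho:=P_i-\eta$ is positive and $P_{i-1}P_{i+1}<\kappa\rho^2$. By \eqref{e:ratios} there is a $J$ for which $u$ satisfies
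\begin{equation}\label{e:open}
r_{iJ}<P_i+\eta,\qquad r_{i-1,J}\,r_{i+1,J}<\kappa\rho^2,\qquad
r_{iJ}\Bigl(1-\frac{t_{iJ}}{1-\kappa}\Bigr)>\rho .
\end{equation}
These are open conditions on finitely many entries, so $\un$ satisfies them for all large $n$. From now on, all quantities refer to such a matrix $\un$.

By monotonicity, $r_{ij}<P_i+\eta$ for $j\ge J$. We prove $r_{ij}>\rho$ by induction on $j$. The case $j=J$ follows from \eqref{e:open}. Suppose that $r_{il}>\rho$ for $J\le l\le j$, where $j\le n-i$. For $J\le l<j$, monotonicity and \eqref{e:qd} give
\[
\frac{t_{i,l+1}}{t_{il}}\le\frac{r_{i-1,J}\,r_{i+1,J}}{\rho^2}<\kappa .
\]
Hence $\sum_{l=J}^jt_{il}\le t_{iJ}/(1-\kappa)$, and
\[
r_{i,j+1}=r_{iJ}\prod_{l=J}^j(1-t_{il})\ge r_{iJ}\Bigl(1-\frac{t_{iJ}}{1-\kappa}\Bigr)>\rho .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:entry}(1)]
Write $\Delta_i=D_{iJ}\prod_{j=J+1}^{n+1-i}r_{ij}$. The first factor, evaluated at $\un$, tends to $D_{iJ}(u)>0$. By Proposition~\ref{p:stable}, all limit points of $\Delta_i(\un)^{1/n}$ therefore lie within $\eta$ of $P_i$. As $\eta$ is arbitrary, $\Delta_i(\un)^{1/n}\to P_i$, and we conclude as for Theorem~\ref{t:main}.
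\end{proof}

\subsection{A repeated parameter}\label{s:example}
A double pole can be split into two conjugate poles while a finite truncation stays totally positive. The sine sequences that result are familiar from Schoenberg's work on multiply positive sequences \cite{Sch55}. We use the standard criterion that a unipotent upper-triangular matrix is totally positive as soon as its minors with initial rows and consecutive columns are positive \cite[Chapter 2]{Pinkus}. For a Toeplitz matrix these minors are the $D_{ij}$.

\begin{proof}[Proof of Theorem~\ref{t:entry}(2)]
Let
\[
g(x)=\sum_{k\ge0}g_kx^k=\prod_{l\ge1}\frac{1+100^{-l}x}{1-100^{-l}x},
\]
and note that $g(4)<2$. Let $u_\theta$ be the infinite Toeplitz matrix of
\[
\frac{g(x)}{(1-zx)(1-\bar zx)}=\sum_{k\ge0}c_k(\theta)x^k,\qquad z=\tfrac12e^{\sqrt{-1}\,\theta}.
\]
We take $u=u_0$. All its Schoenberg parameters are nonzero, and $\alpha_1=\alpha_2=\frac12$.

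Put $[k]_\theta=\sin k\theta/\sin\theta$ and $[k]_0=k$, so that $|[k]_\theta|\le|k|$. The Schur polynomial $s_\mu(z,\bar z)$ equals $2^{-|\mu|}[\mu_1-\mu_2+1]_\theta$ if $\mu$ has at most two rows, and vanishes otherwise. By the Cauchy--Binet formula,
\[
D_{ij}(u_\theta)=\sum_{\mu\subseteq(j^i)}s_\mu(z,\bar z)\,G_\mu ,
\]
where the $G_\mu$ are minors of the Toeplitz matrix of $g$. They are nonnegative by Theorem~\ref{t:Edrei}. Moreover $G_\emptyset$ is a rectangular minor, so it is positive by Lemma~\ref{l:bounds}.

Let $n\ge2$ and $0\le\theta\le\pi/n$. If $j\le n-1$, then $\mu_1-\mu_2+1\le n$. All terms of the sum are then nonnegative, and $D_{ij}(u_\theta)>0$. In size $n+1$, the only rectangular minor not covered by this is
\[
D_{1n}=c_n(\theta)=2^{-n}\sum_{k=0}^n2^kg_k\,[n+1-k]_\theta .
\]
It is positive at $\theta=0$. At $\theta=\pi/n$ we have $[n+1-k]_\theta=[k-1]_\theta$, so
\[
2^nc_n(\pi/n)\le-1+\sum_{k\ge1}(k-1)2^kg_k\le g(4)-2<0 .
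\]
By continuity there is a $\theta_n\in(0,\pi/n)$ with $0<c_n(\theta_n)<n^{-n}$. Let $\un$ be the truncation of $u_{\theta_n}$ to size $n+1$. It is totally positive, and $d_1(\un)^{1/n}=c_n(\theta_n)^{1/n}<1/n$.

Finally, $c_k(\theta_n)\to c_k(0)$ for each $k$. Also $|c_k(\theta)|\le c_k(0)$ and $\sum_kc_k(0)=4g(1)<\infty$. Dominated convergence gives $\sum_k|c_k(\theta_n)-c_k(0)|\to0$.
\end{proof}

\subsection{Asymptotics of Schubert classes}
Let $E_{kj}$ be the minor with rows $1,\dots,k-1,k+1$ and columns $j+1,\dots,j+k$, and put $E_{0j}=0$. Peterson's isomorphism (see \cite{Kostant}, with conventions as in \cite[Section 2.3]{R25}) identifies $qH^*(\mathcal Fl_{n+1})[q_1^{-1},\dots,q_n^{-1}]$ with the ring of regular functions on the Toeplitz matrices that have all $\Delta_i\ne0$. It sends the quantum parameters to the functions $q_k$ above. It sends each Schubert class $\sigma^w$ to a function $\mathfrak S^w$, with $\mathfrak S^{s_k}=E_{k,n+1-k}/\Delta_k$. Let $w_0$ be the longest element of $S_{n+1}$, and let $\mathcal S_w$ be the Schubert polynomial of $w$.

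The following formulas are those of \cite[Corollary 2.14 and Theorem 2.16]{R25}. For distinct parameters, they now need only entrywise convergence.

\begin{cor}
Under the hypotheses of Theorem~\ref{t:entry}(1), for each fixed $w\in S_\infty$,
\[
\mathfrak S^w(\un)\to\mathcal S_w(\alpha_1^{-1},\alpha_2^{-1},\dots),\qquad
\mathfrak S^{w_0ww_0}(\un)\to\mathcal S_w(\beta_1^{-1},\beta_2^{-1},\dots).
\]
For $w=s_k$, these limits also hold under the hypotheses of Theorem~\ref{t:main}.
\end{cor}

\begin{proof}
Take the submatrix with rows $1,\dots,k+1$ and columns $j+1,\dots,j+k$, and append the row $(0,\dots,0,1)$. The three-term Pl\"ucker relation for its rows $1,k,k+1,k+2$, with rows $2,\dots,k-1$ common to all minors, gives
\[
E_{kj}\,D_{k-1,j-1}=E_{k-1,j-1}\,D_{kj}+D_{k,j-1}\,D_{k-1,j}.
\]
This is also true, trivially, for $k=1$. Dividing by $D_{kj}D_{k-1,j-1}$ and iterating until an index vanishes, we recover the formula of \cite[Lemma 2.13]{R25},
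\begin{equation}\label{e:sk}
\mathfrak S^{s_k}=\sum_{l=0}^{\min(k-1,\,n-k)}\frac1{m_{k-l,\,n+1-k-l}} .
\end{equation}
Fix $i$, and let $j,n\to\infty$ with $i+j\le n+1$. Then $m_{ij}(\un)\to\alpha_i$, by Proposition~\ref{p:stable} under the first set of hypotheses and by \eqref{e:ratios} under the second. So $\mathfrak S^{s_k}(\un)\to\alpha_1^{-1}+\dots+\alpha_k^{-1}$. By \eqref{e:dual} and \eqref{e:sk} we have $\mathfrak S^{s_{n+1-k}}(v)=\mathfrak S^{s_k}(v^*)$. This settles the case $w=s_k$.

For general $w$ we argue as in \cite{R25}. By \cite{FGP}, the class $\sigma^w$ is a polynomial in the $q_k$ and the $x_k=\sigma^{s_k}-\sigma^{s_{k-1}}$, where $x_1=\sigma^{s_1}$. This polynomial is independent of $n$ for large $n$, and it reduces to $\mathcal S_w$ at $q=0$. Along our sequence $x_k\to\alpha_k^{-1}$. Also $q_k\to0$, because $q_k^{1/n}\to\alpha_{k+1}/\alpha_k<1$. This proves the first limit.

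Duality of flags exchanges $\sigma^w$ with $\sigma^{w_0ww_0}$ and $q_k$ with $q_{n+1-k}$. On the generators $\mathfrak S^{s_k}$ and $q_k$ it agrees with $v\mapsto v^*$. The second limit is therefore the first one applied to $(\un)^*$.
\end{proof}

\end{document}
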